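\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\T}{{\mathcal T}}
\renewcommand{\P}{{\mathcal P}}
\newcommand{\Gal}{\mathop{\rm Gal}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Trinomials with many roots modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A real polynomial with three terms has at most four nonzero real roots, no matter how large its degree. It is natural to ask how much of this phenomenon survives modulo a prime~$p$; the question arises, for instance, in the estimation of exponential sums attached to the Diffie--Hellman distribution~\cite{CFKLLS}. One obstruction is evident: when the exponents of a trinomial have a factor in common with $p-1$, its roots come in whole cosets of a subgroup of $\F_p^\times$. To set such examples aside, define for each prime $p\ge5$
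\[
\T(p) = \big\{ x^n+ax^s+b \colon a,b\in\F_p^\times,\ 0<s<n<p-1,\ \gcd(n,s,p-1)=1 \big\}.
\]
Let $R_p$ be the largest number of distinct roots in $\F_p$ of a member of $\T(p)$, and let $t(p,r)$ be the proportion of the members of $\T(p)$ that have exactly $r$ distinct roots in~$\F_p$.

Kelley and Owen~\cite{KO} proved that $R_p\le\frac12+\sqrt{p-1}$. Their bound holds over every finite field, and it is attained over fields of odd square order, where $x^q+x-2$ has $q$ roots in $\F_{q^2}$. Over prime fields, however, their computations suggested that $R_p$ grows at most logarithmically, and that $t(p,r)$ stays close to the Poisson probability $e^{-1}/r!$. They conjectured an upper bound of this shape, uniform in $p$ and~$r$; Kelley~\cite{Kelley} subsequently proposed a version for any number of terms. We state the conjecture in a lenient form, allowing an arbitrary constant and an arbitrarily small power of~$r!$.

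\begin{conjecture}[Kelley--Owen] \label{KO conjecture}
There exist positive constants $C$ and $\gamma$ such that $t(p,r)\le C(r!)^{-\gamma}$ for all primes $p\ge5$ and all integers $r\ge0$.
\end{conjecture}

\noindent Since $\T(p)$ has fewer than $p^4$ elements, Conjecture~\ref{KO conjecture} implies that $(R_p!)^\gamma\le Cp^4$, and hence that
\begin{equation} \label{predicted order}
R_p \ll \frac{\log p}{\log\log p}.
\end{equation}

The known examples fit this prediction very well. Cheng, Gao, Rojas, and Wan~\cite{CGRW} considered the least prime modulo which $x^n-x-1$ splits completely. They showed, assuming the generalized Riemann hypothesis, that $R_p\gg\log p/\log\log p$ for infinitely many primes~$p$; without that hypothesis, their lower bound is $\log\log p/\log\log\log p$. It would therefore be reasonable to expect~\eqref{predicted order} to be the true maximal order of~$R_p$. Our main result shows, unconditionally, that it is not.

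\begin{theorem} \label{main theorem}
There is an absolute constant $c>0$ with the following property. For every sufficiently large real number $X$, there exist a prime $p\le X$ and an integer $1<n<p-1$ such that $x^n+x-1$ has at least
\[
c\,\frac{\log X\,\log\log\log X}{\log\log X}
\]
distinct roots in $\F_p$.
\end{theorem}

\begin{corollary} \label{false corollary}
There are infinitely many primes $p$ for which
\[
R_p \ge c\,\frac{\log p\,\log\log\log p}{\log\log p}.
\]
In particular, the estimate~\eqref{predicted order} and Conjecture~\ref{KO conjecture} are both false.
\end{corollary}

\noindent We do not decide whether the weaker estimate $R_p\ll\log p$ holds; our examples are consistent with it.

The construction imitates the example $x^q+x-2$ above, which has so many roots because $x\mapsto x^q$ is the conjugation of $\F_{q^2}$. A prime field has no conjugation. Suppose, however, that $p-1=\ell N$ with $\ell$ and $N$ relatively prime. Then the residues of an exponent $n$ modulo $\ell$ and modulo $N$ can be prescribed independently, and so we can arrange that $x\mapsto x^n$ inverts the $\ell$th roots of unity while fixing the $\ell$th powers. This map behaves like complex conjugation on the reductions of cyclotomic units, as long as the real ones reduce to $\ell$th powers. Accordingly, for an odd squarefree integer $\ell\ge3$, define
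\begin{multline} \label{P def}
\P_\ell = \big\{ p \text{ prime} \colon p\equiv1\!\!\pmod\ell,\ \gcd\big(\ell,(p-1)/\ell\big)=1, \text{ and} \\
\zeta+\zeta^{-1} \text{ is an $\ell$th power in $\F_p^\times$ whenever } \zeta\in\F_p,\ \zeta^\ell=1,\ \zeta\ne1 \big\}.
\end{multline}
We shall see that every prime in $\P_\ell$ admits a trinomial $x^n+x-1$ with at least $\ell-1$ roots. Theorem~\ref{main theorem} then follows from the next result, in which $\phi$ is Euler's function.

\begin{theorem} \label{small prime theorem}
There is an absolute constant $B$ such that for every odd squarefree integer $\ell\ge3$, the set $\P_\ell$ contains a prime $p\le\ell^{B\phi(\ell)}$. Moreover, the lower relative density of $\P_\ell$ within the primes is at least $\ell^{-\phi(\ell)/2}$.
\end{theorem}

The density in this theorem shows where the Poisson model goes wrong. That model assigns a probability of $\ell^{-(1+o(1))\ell}$ to the occurrence of $\ell-1$ roots. But the numbers $\zeta+\zeta^{-1}$ all lie in a unit group of rank $\phi(\ell)/2-1$, so the conditions in~\eqref{P def} are far from independent: when $\ell$ has many small prime factors, a vanishing proportion of them already imply the rest.

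Section~\ref{prelim section} collects the lemmas we need, including a theorem of Weiss on the least prime with a given Frobenius class, which is the only deep ingredient in the proof of Theorem~\ref{main theorem}. In Section~\ref{correspondence section} we describe the roots of our trinomials exactly. Section~\ref{kummer section} translates membership in $\P_\ell$ into a splitting condition and proves Theorem~\ref{small prime theorem}. We deduce Theorem~\ref{main theorem} and Corollary~\ref{false corollary} in Section~\ref{estimating section}, where we also record, for comparison, a lower bound for $R_p$ that is valid for every prime.

\section{Preliminary lemmas} \label{prelim section}

Throughout, $\mu_m$ denotes the group of complex $m$th roots of unity, $D_K$ denotes the absolute value of the discriminant of a number field $K$, and all implied constants are absolute.

We begin with a form of Linnik's theorem for number fields, due to Weiss~\cite{Weiss}. A version with explicit exponents was proved by Thorner and Zaman~\cite[Theorem 1.1]{TZ}, and the statement below is an immediate consequence of theirs.

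\begin{lemma}[Weiss] \label{weiss lemma}
There is an absolute constant $A$ with the following property. Let $L/\Q$ be a finite Galois extension, and let $K\subseteq L$ be a subfield of degree $d\ge2$ over $\Q$ such that $L/K$ is abelian. Let $Q$ be the largest absolute norm of the conductor of a character of $\Gal(L/K)$. Then for every $\sigma\in\Gal(L/K)$, there is a rational prime
\[
p\le (d^dD_KQ)^A,
\]
unramified in $L$, whose Frobenius class in $\Gal(L/\Q)$ contains~$\sigma$.
\end{lemma}

The next two lemmas are standard facts about cyclotomic fields and local fields.

\begin{lemma} \label{unit lemma}
If $\zeta\ne1$ is a complex root of unity of odd order, then $\zeta+\zeta^{-1}$ is a real algebraic unit.
\end{lemma}

\begin{proof}
The number is certainly real, and
\[
\zeta+\zeta^{-1} = \zeta^{-1}\,\frac{1-\zeta^4}{1-\zeta^2}.
\]
Because the order of $\zeta$ is odd, each of $\zeta^2$ and $\zeta^4$ is a positive power of the other. Hence each of $1-\zeta^2$ and $1-\zeta^4$ divides the other in $\Z[\zeta]$.
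\end{proof}

\begin{lemma} \label{local lemma}
Let $\ell$ be odd and squarefree, let $q$ be a prime dividing $\ell$, and let $\OO$ be the ring of integers of a finite extension of $\Q_q$. Then every element of $1+q^2\OO$ is an $\ell$th power in $\OO^\times$.
\end{lemma}

\begin{proof}
Normalize the valuation so that $v(q)=1$. The exponential and logarithm give mutually inverse isomorphisms between the additive group of elements of valuation exceeding $1/(q-1)$ and the corresponding group of principal units, with $v(\log u)=v(u-1)$. Since $q\ge3$, the former group contains $q\OO$. If $u\in1+q^2\OO$, then $\log u\in q^2\OO$, and so $\ell^{-1}\log u\in q\OO$ because $v(\ell)=1$. Thus $\exp(\ell^{-1}\log u)$ is defined and is an $\ell$th root of~$u$.
\end{proof}

Finally, we need a supply of integers $\ell$ for which $\phi(\ell)$ is much smaller than $\ell$.

\begin{lemma} \label{choose ell lemma}
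For every sufficiently large real number $Y$, there is an odd squarefree integer $\ell$ satisfying
\[
\phi(\ell)\le Y \qquad\text{and}\qquad \tfrac15Y\log\log Y\le\ell\le Y^2.
\]
\end{lemma}

\begin{proof}
Set $y=\frac14\log Y$, and let $P$ be the product of the odd primes up to $y$. Chebyshev's estimate gives $P\le4^y<Y^{1/2}$, while
\[
\frac P{\phi(P)} = \frac12\prod_{q\le y}\Big(1-\frac1q\Big)^{-1} \ge \frac12\sum_{m\le y}\frac1m \ge \frac12\log y.
\]
By Bertrand's postulate there is a prime $q'$ with $Y/(2\phi(P))<q'\le Y/\phi(P)$. Since $q'>\frac12Y^{1/2}>y$, the integer $\ell=Pq'$ is odd and squarefree. We have $\phi(\ell)<\phi(P)q'\le Y$ and $\ell\le PY\le Y^2$, and also
\[
\ell > \frac Y2\cdot\frac P{\phi(P)} \ge \frac Y4\log y \ge \frac15Y\log\log Y
\]
when $Y$ is large.
\end{proof}

\section{Correspondence between roots of $x^n+x-1$ and power residues} \label{correspondence section}

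In this section we show why the set $\P_\ell$ is relevant to trinomials.

\begin{proposition} \label{correspondence prop}
Let $\ell\ge3$ be odd, and let $p=\ell N+1$ be a prime with $\gcd(\ell,N)=1$. Let $n$ be the integer determined by
\[
n\equiv-1\!\!\pmod\ell, \qquad n\equiv1\!\!\pmod N, \qquad 1\le n\le p-1.
\]
Then $x^n+x-1\in\T(p)$, and the map
\[
\zeta\longmapsto\frac\zeta{\zeta+\zeta^{-1}}
\]
is a bijection from the set of $\zeta\in\F_p$ such that $\zeta^\ell=1$ and $\zeta+\zeta^{-1}$ is an $\ell$th power in $\F_p^\times$ to the set of roots of $x^n+x-1$ in~$\F_p$.
\end{proposition}

\begin{proof}
Since $\ell\ge3$, the congruence $n\equiv-1\pmod\ell$ excludes both $n=1$ and $n=p-1$. The middle exponent is $1$, so the coprimality condition is automatic and the trinomial belongs to $\T(p)$.

The group $\F_p^\times$ is cyclic of order $\ell N$ with $\gcd(\ell,N)=1$. Therefore every $x\in\F_p^\times$ can be written uniquely as $x=\zeta\rho$ with $\zeta^\ell=1$ and $\rho^N=1$, and the elements $\rho$ that occur are precisely the $\ell$th powers in $\F_p^\times$. By the choice of $n$ we have $x^n=\zeta^{-1}\rho$, and so
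\[
x^n+x-1 = \rho(\zeta+\zeta^{-1})-1.
\]
For a given $\zeta$, there is an $\ell$th power $\rho$ making the right-hand side vanish if and only if $\zeta+\zeta^{-1}$ is an $\ell$th power in $\F_p^\times$, in which case $\rho=(\zeta+\zeta^{-1})^{-1}$ is the only one. As $0$ is not a root of the trinomial, the proposition follows.
\end{proof}

\begin{corollary} \label{many roots corollary}
If $p\in\P_\ell$, then some trinomial $x^n+x-1\in\T(p)$ has at least $\ell-1$ distinct roots in~$\F_p$.
\end{corollary}

For a small example, take $\ell=5$ and $p=211$, so that $N=42$ and $n=169$. The nontrivial fifth roots of unity in $\F_{211}$ form the two inverse pairs $\{55,188\}$ and $\{71,107\}$. Their sums are $32=2^5$ and $178=(-2)^{-5}$, both of which are fifth powers. Hence $211\in\P_5$, and the proposition produces the roots $49$, $85$, $127$, and $163$ of $x^{169}+x-1$.

\section{Kummer extensions of cyclotomic fields} \label{kummer section}

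The goal of this section is to prove Theorem~\ref{small prime theorem}. Fix an odd squarefree integer $\ell\ge3$. Let $K=\Q(\mu_\ell)$, and let $E$ be the unit group of the maximal real subfield of $K$. Define
\[
M = K\big( \sqrt[\ell]{\varepsilon} \colon \varepsilon\in E \big) \qquad\text{and}\qquad L=M(\mu_{\ell^2}).
\]
Since $E$ is stable under $\Gal(K/\Q)$ and $K$ contains $\mu_\ell$, both $M$ and $L$ are Galois over~$\Q$. The field $L$ is obtained from $K$ by adjoining $\ell$th roots of units, namely of the elements of $E$ and of $\mu_\ell$. Consequently $L/K$ is abelian of exponent dividing $\ell$, and it is unramified at every prime not dividing~$\ell$.

The real subfield of $K$ is totally real of degree $\phi(\ell)/2$, so Dirichlet's unit theorem gives $E\cong\{\pm1\}\times\Z^{\phi(\ell)/2-1}$. As $\ell$ is odd, Kummer theory yields
\begin{equation} \label{degree bound}
[M:K]\le\#(E/E^\ell)=\ell^{\phi(\ell)/2-1}.
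\end{equation}

We want primes that split completely in $M$ but are not congruent to $1$ modulo $q^2$ for any prime $q\mid\ell$. The following lemma shows that these two demands are compatible.

\begin{lemma} \label{disjoint lemma}
Restriction gives an isomorphism from $\Gal(L/M)$ to $\Gal(\Q(\mu_{\ell^2})/K)$. In particular, $\Gal(L/M)$ is cyclic of order~$\ell$.
\end{lemma}

\begin{proof}
The group $\Gal(\Q(\mu_{\ell^2})/K)$ consists of the residue classes $1+j\ell$ modulo $\ell^2$, and so it is cyclic of order $\ell$. It suffices to show that $M\cap\Q(\mu_{\ell^2})=K$.

If not, then for some prime $q\mid\ell$ the field $M$ contains the unique intermediate field of degree $q$ over $K$, which is $\Q(\mu_{q\ell})$. Let $\xi\in M$ be a root of unity of order $q\ell$, and set $\omega=\xi^\ell$. Then $\omega$ is a primitive $q$th root of unity in $K$ that becomes an $\ell$th power in $M$. By Kummer theory, $\omega=\varepsilon y^\ell$ for some $\varepsilon\in E$ and $y\in K^\times$. Since $\varepsilon$ is real, dividing this equation by its complex conjugate gives
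\[
\omega^2=(y/\bar y)^\ell.
\]
Thus $y/\bar y$ is a root of unity in $K$, and its order therefore divides $2\ell$. It follows that $\omega^4=1$, which is impossible because $q$ is an odd prime.
\end{proof}

Let $\mathcal C$ be the set of generators of $\Gal(L/M)$. It has $\phi(\ell)$ elements, and it is a union of conjugacy classes of $\Gal(L/\Q)$ because $\Gal(L/M)$ is a normal subgroup.

\begin{lemma} \label{frobenius lemma}
If a prime $p$ is unramified in $L$ and its Frobenius class is contained in $\mathcal C$, then $p\in\P_\ell$.
\end{lemma}

\begin{proof}
Every prime dividing $\ell$ ramifies in $K$, so $p\nmid\ell$. A Frobenius element at $p$ acts on $\mu_{\ell^2}$ by raising to the $p$th power. It fixes $K$, whence $p=1+N\ell$ for some integer $N$, and by Lemma~\ref{disjoint lemma} its action on $\mu_{\ell^2}$ has order exactly $\ell$. The order of $1+N\ell$ modulo $\ell^2$ is $\ell/\gcd(\ell,N)$, and so $\gcd(\ell,N)=1$.

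The Frobenius element also fixes $M$, which means that $p$ splits completely in $M$. Hence there is a ring homomorphism from the ring of integers of $M$ onto $\F_p$. Since $p\nmid\ell$, it maps $\mu_\ell$ bijectively onto the group of $\ell$th roots of unity in $\F_p$. For each $\zeta\in\mu_\ell\setminus\{1\}$, Lemma~\ref{unit lemma} shows that $\zeta+\zeta^{-1}\in E$. This number is therefore the $\ell$th power of a unit of $M$, and its image is an $\ell$th power in~$\F_p^\times$.
\end{proof}

Although the degree of $L$ can be enormous, the conductors appearing in Lemma~\ref{weiss lemma} are modest.

\begin{lemma} \label{conductor lemma}
The conductor of every character of $\Gal(L/K)$ divides $\ell^2$. In particular, its absolute norm is at most $\ell^{2\phi(\ell)}$.
\end{lemma}

\begin{proof}
Let $\chi$ be such a character, regarded through class field theory as a character of the id\`ele class group of $K$. The field $K$ has no real places, and $\chi$ is unramified at the primes not dividing $\ell$. Let $\mathfrak q$ be a prime of $K$ above a rational prime $q\mid\ell$, and let $\OO_{\mathfrak q}$ be the completed local ring. The local component of $\chi$ at $\mathfrak q$ has order dividing $\ell$, so it is trivial on $\ell$th powers. By Lemma~\ref{local lemma}, it is trivial on $1+q^2\OO_{\mathfrak q}=1+\ell^2\OO_{\mathfrak q}$, as required.
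\end{proof}

\begin{proof}[Proof of Theorem~\ref{small prime theorem}]
We apply Lemma~\ref{weiss lemma} to the fields $K\subseteq L$ and any $\sigma\in\mathcal C$. The degree of $K$ is $d=\phi(\ell)$, so that $d^d\le\ell^{\phi(\ell)}$. The discriminant of the $\ell$th cyclotomic field divides $\ell^{\phi(\ell)}$, and $Q\le\ell^{2\phi(\ell)}$ by Lemma~\ref{conductor lemma}. We obtain a prime
\[
p\le\ell^{4A\phi(\ell)},
\]
unramified in $L$, whose Frobenius class is contained in $\mathcal C$. By Lemma~\ref{frobenius lemma} this prime lies in $\P_\ell$, which proves the first assertion with $B=4A$.

By the Chebotarev density theorem, Lemma~\ref{disjoint lemma}, and the inequality~\eqref{degree bound}, the primes described in Lemma~\ref{frobenius lemma} have relative density
\[
\frac{\#\mathcal C}{[L:M][M:K][K:\Q]} = \frac{\phi(\ell)}{\ell\,[M:K]\,\phi(\ell)} \ge \ell^{-\phi(\ell)/2}.
\]
This proves the second assertion.
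\end{proof}

\begin{remark}
It matters here that $L$ is abelian over a field of small degree. The general unconditional bound for the least prime in the Chebotarev density theorem~\cite{LMO} is a power of $D_L$, and using it would cost a logarithm in the final result, as happens in~\cite{CGRW}. Lemma~\ref{weiss lemma} is what allows us to dispense with the generalized Riemann hypothesis.
\end{remark}

\section{Estimating the largest number of roots} \label{estimating section}

It remains to choose $\ell$ in terms of $X$.

\begin{proof}[Proof of Theorem~\ref{main theorem}]
Let $B$ be the constant in Theorem~\ref{small prime theorem}, and set
\[
Y=\frac{\log X}{2B\log\log X}.
\]
For large $X$, let $\ell$ be the integer provided by Lemma~\ref{choose ell lemma}. Then $\ell\le Y^2\le(\log X)^2$, and so
\[
B\phi(\ell)\log\ell \le BY\cdot2\log\log X=\log X.
\]
By Theorem~\ref{small prime theorem}, there is a prime $p\in\P_\ell$ with $p\le X$. Corollary~\ref{many roots corollary} now supplies a trinomial $x^n+x-1\in\T(p)$ whose number of distinct roots in $\F_p$ is at least
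\[
\ell-1 \ge \tfrac15Y\log\log Y-1 \gg \frac{\log X\,\log\log\log X}{\log\log X}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{false corollary}]
The prime $p$ in Theorem~\ref{main theorem} exceeds the number of roots of the trinomial, and so it tends to infinity with $X$. Since $p\le X$ and the lower bound in that theorem is an increasing function of $X$ for large $X$, we may replace $X$ by $p$ in the bound. This proves the first assertion, which contradicts~\eqref{predicted order}. Finally, if Conjecture~\ref{KO conjecture} held, then
\[
p^{-4}<t(p,R_p)\le C(R_p!)^{-\gamma}
\]
for every prime $p\ge5$. Stirling's formula would then give $R_p\log R_p=O(\log p)$, with an implied constant depending on $C$ and $\gamma$, and hence the estimate~\eqref{predicted order} that we have just disproved.
\end{proof}

The primes in Theorem~\ref{main theorem} are very special. We close by observing that the smaller order of magnitude $\log p/\log\log p$ is reached at every large prime. This is a routine application of Weil's bound for curves, along the lines of Birch and Swinnerton-Dyer~\cite{BSD}.

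\begin{proposition} \label{every prime prop}
Let $n\ge3$, and let $p>(2n\cdot n!)^2$ be prime. Then there exists $b\in\F_p^\times$ such that $x^n-x-b$ has $n$ distinct roots in $\F_p$. Consequently, as $p\to\infty$,
\[
R_p\ge\Big(\frac12+o(1)\Big)\frac{\log p}{\log\log p}.
\]
\end{proposition}

\begin{proof}
Let $F$ be the splitting field of $x^n-x-t$ over $\F_p(t)$. Since $p>n$, this extension is tamely ramified. The critical points of $x^n-x$ are the $n-1$ distinct solutions $\xi$ of $n\xi^{n-1}=1$, and the critical values $\xi(1/n-1)$ are also distinct. Thus the inertia groups above the finite branch points are generated by transpositions, while those above infinity are cyclic of order $n$. The affine line over $\overline\F_p$ has no nontrivial connected unramified cover that is tame at infinity, so the geometric Galois group is generated by these transpositions. Being transitive, it is the full symmetric group. Hence $F$ has degree $n!$ over $\F_p(t)$ and has constant field $\F_p$.

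By the Riemann--Hurwitz formula, the genus $g$ of $F$ satisfies
\[
2g-2=n!\Big({-2}+\frac{n-1}2+1-\frac1n\Big),
\]
so that $2g<\frac12n\cdot n!<\frac14\sqrt p$. By Weil's bound, $F$ has at least $p+1-2g\sqrt p>\frac34p$ places of degree one. At most $(n+1)\cdot n!<\frac34p$ of them lie above $0$, infinity, or a critical value. Any other place of degree one lies above a noncritical value $b\in\F_p^\times$, and reducing the $n$ roots of $x^n-x-t$ at this place gives $n$ distinct roots of $x^n-x-b$ in $\F_p$.

This trinomial belongs to $\T(p)$. Taking $n$ as large as the hypothesis permits and using Stirling's formula gives the last assertion.
\end{proof}

\end{document}
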